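\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, amscd, url}

\newtheorem{theorem}{Theorem}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{announced}{Proposition~\ref{prop}}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand\C{\mathbb{C}}
\newcommand\tn{\otimes}
\newcommand\id{\mathrm{id}}
\newcommand\op{\mathrm{op}}
\newcommand\ini{\mathbf{0}}
\newcommand\ter{\mathbf{1}}
\newcommand\blank{\mathord-}
\let\after=\circ

\title{One Square Shows that Finite Products are Biproducts\\ in a Compact Closed Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
  We deduce Houston's theorem, that finite products or coproducts in a compact
  closed category are biproducts, from a single commutative square and duality.
\end{abstract}

\section{Introduction}
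The categorical quantum mechanics of Abramsky and Coecke \cite{AC} is set in
compact closed categories with biproducts. Houston \cite{Houston} discovered
that the biproducts come for free once products or coproducts exist. We give a
simpler proof of his theorem, and indeed of the stronger statement from which
he derived it:

\begin{announced}
  A monoidal category with finite products and coproducts has finite biproducts
  provided that every functor $X\tn\blank$ preserves finite products and every
  functor $\blank\tn X$ preserves finite coproducts.
\end{announced}

The task is to invert the canonical map $c: A+B\to A\times B$. Houston begins
with a map $t: A^2+B^2\to(A+B)^2$, which he identifies, by a diagram chase, with
a composite of four distributivity isomorphisms. Two further rounds of matrix
calculation show that $t$ intertwines a pair of idempotents, and that the
isomorphism induced between their splittings is $c$. Garner and Sch\"appi
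\cite{GS} later found a shorter route to the compact closed case, as part of a
criterion for biproducts in terms of the duals of the initial object and of
$I+I$. They build a counital comultiplication on $I$, use it to add morphisms,
show by the Eckmann--Hilton argument that the homsets become commutative
monoids, and then use the addition to prove that coproducts are products.
Related treatments may be found in \cite{Schappi, Zekic, Campion}.

Our argument runs as follows. Squaring an object is the same as tensoring it
with $I\times I$, so squaring preserves coproducts; this says precisely that $t$
is invertible. The obvious split monomorphism $A+B\to A^2+B^2$, followed by $t$,
factors through $c$. Hence $c$ has a left inverse. But the hypotheses are
self-dual, and so is $c$, so it has a right inverse too. Thus we need neither
idempotents nor an addition of morphisms, and instead of verifying a two-sided
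inverse we check that one square commutes.

Section~\ref{s-back} fixes notation, and the whole proof is in \S\ref{s-main}.

\section{Background}\label{s-back}
We write $\ter$ for a terminal object, $\pi_1,\pi_2$ for product projections and
$\langle f,g\rangle$ for pairing. Dually, we write $\ini$ for an initial object,
$i_1,i_2$ for coproduct injections and $[f,g]$ for copairing. The rules of
calculation that we use are
\begin{gather*}
  (f\times g)\after\langle h,k\rangle=\langle f\after h,\,g\after k\rangle,
  \qquad
  [h,k]\after(f+g)=[h\after f,\,k\after g],\\
  f\after[h,k]=[f\after h,\,f\after k].
\end{gather*}
Preservation of finite products or coproducts includes the empty case. A functor
$F$ preserves the coproduct $A+B$ just when $[Fi_1,Fi_2]: FA+FB\to F(A+B)$ is
invertible, and any functor naturally isomorphic to $F$ then preserves it too.

A \emph{zero object} is one that is both initial and terminal. If there is such
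an object, each homset contains exactly one map $0$ that factors through it, and
any composite with a zero map is again zero.

\begin{definition}
  A category with finite products and coproducts has \emph{finite biproducts}
  if it has a zero object and, for all $A$ and $B$, the \emph{canonical map}
  \[
    c=[\langle\id_A,0\rangle,\langle0,\id_B\rangle]: A+B\to A\times B
  \]
  is invertible.
\end{definition}

\noindent Equivalently, $c$ is the unique map for which
\begin{equation}\label{e-c}
  \pi_k\after c\after i_j \text{ is an identity if $j=k$, and zero if $j\ne k$.}
\end{equation}

A \emph{compact closed} category is a symmetric monoidal category $(\C,\tn,I)$
in which every object $X$ has a dual $X^*$. We need two standard consequences of
the definition \cite{KL}:
\begin{itemize}
  \item taking duals is an equivalence between $\C^\op$ and $\C$;
  \item tensoring with $X^*$ is both left and right adjoint to tensoring with $X$.
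\end{itemize}

\section{Main Result}\label{s-main}
\begin{theorem}[Houston]\label{theorem}
  Every compact closed category with finite products, or with finite
  coproducts, has finite biproducts.
\end{theorem}

\noindent This will be a special case of the following.

\begin{propn}[Houston]\label{prop}
  A monoidal category with finite products and coproducts has finite biproducts
  provided that every functor $X\tn\blank$ preserves finite products and every
  functor $\blank\tn X$ preserves finite coproducts.
\end{propn}

\noindent Let $\C$ satisfy these hypotheses. We obtain the zero object as in
\cite{Houston}.

\begin{proof}[Proof that $\C$ has a zero object]
  The object $\ini\tn\ter$ is the image of $\ter$ under $\ini\tn\blank$, hence
  terminal, and the image of $\ini$ under $\blank\tn\ter$, hence initial.
\end{proof}

\begin{lemma}\label{lemma}
  For all objects $A$ and $B$, the canonical map $c: A+B\to A\times B$ has a
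  left inverse.
\end{lemma}
\begin{proof}
  Since $X\tn\blank$ preserves products, we have isomorphisms
  \[
    X\tn(I\times I)\;\cong\;(X\tn I)\times(X\tn I)\;\cong\;X\times X,
  \]
  given by $\langle X\tn\pi_1,X\tn\pi_2\rangle$ and the right unit constraint,
  and so natural in $X$. The functor $X\mapsto X\times X$ is therefore
  isomorphic to $\blank\tn(I\times I)$, and preserves coproducts. That is,
  $t=[i_1\times i_1,\,i_2\times i_2]$ is invertible in the square
  \begin{equation}\label{e-square}
  \begin{CD}
    A+B @>{c}>> A\times B\\
    @V{\langle\id_A,0\rangle+\langle0,\id_B\rangle}VV @VV{i_1\times i_2}V\\
    (A\times A)+(B\times B) @>>{t}> (A+B)\times(A+B).
  \end{CD}
  \end{equation}
  The square commutes, as both paths equal
  $[\langle i_1,0\rangle,\langle0,i_2\rangle]$. Its left edge has the left
  inverse $\pi_1+\pi_2$. So $(i_1\times i_2)\after c$ has a left inverse, and
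  hence so has $c$.
\end{proof}

\begin{proof}[Proof that $c$ is invertible]
  Give $\C^\op$ the reversed tensor product $X\tn'Y=Y\tn X$. Reversing arrows
  exchanges products with coproducts, and reversing the tensor exchanges
  $X\tn\blank$ with $\blank\tn X$, so $\C^\op$ also satisfies the hypotheses of
  Proposition~\ref{prop}. Its canonical map is $c$ read backwards, because
  exchanging projections with injections leaves condition (\ref{e-c})
  unchanged. Lemma~\ref{lemma}, applied to $\C^\op$, thus gives $c$ a right
  inverse in $\C$. Having an inverse on each side, $c$ is invertible. This
  proves Proposition~\ref{prop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem}]
  As $\C\simeq\C^\op$, the existence of either finite products or finite
  coproducts entails that of both. Tensoring with an object has adjoints on both
  sides, so it preserves both. Now apply Proposition~\ref{prop}.
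\end{proof}

\section{Final Remarks}
The proof is complete; we end with three comments on its hypotheses.

First, Houston notes that Proposition~\ref{prop} holds for any functor
$\tn:\C\times\C\to\C$ with a right unit. Our appeal to duality used the left unit
as well, but it can be traded for a second equation. Put
$p=[\id_A,0]\times[0,\id_B]$, a map $(A+B)\times(A+B)\to A\times B$ with right
inverse $i_1\times i_2$. Then
\[
  c\after(\pi_1+\pi_2)=[\langle\pi_1,0\rangle,\langle0,\pi_2\rangle]=p\after t,
\]
so $c$ has a right inverse whenever $t$ is invertible. Together with
(\ref{e-square}), this shows that a category with finite products, finite
coproducts and a zero object has finite biproducts as soon as squaring preserves
binary coproducts. No tensor product need be mentioned at all.

Second, the zero object cannot be omitted from that statement, or the empty
product from Theorem~\ref{theorem}. Hasegawa's example, reported in
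\cite{Houston}, is the ordered group of integers. This compact closed category
has binary products and coproducts, and its squaring functor is the identity.
Yet the minimum and maximum of two distinct integers differ.

Third, the number of summands plays no role. Suppose that a compact closed
category has a terminal object and $J$-indexed products for some set $J$, and
hence also a zero object and $J$-indexed coproducts. The functor
$X\mapsto X^J\cong X\tn I^J$ preserves coproducts, so the comparison
$t:\coprod_j A_j^J\to(\coprod_j A_j)^J$ is invertible. Let $u_j:A_j\to A_j^J$ be
the split monomorphism whose $j$th component is the identity and whose other
components are zero, and define $c:\coprod_jA_j\to\prod_jA_j$ by (\ref{e-c}).
The square (\ref{e-square}) becomes
\[
  \textstyle t\after\coprod_j u_j=\bigl(\prod_j i_j\bigr)\after c,
\]
which holds because on the $j$th summand each side has $j$th component $i_j$ and
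all other components zero. As before, $c$ has a left inverse, and by duality it
is invertible. For other results on infinite biproducts, see \cite{Zekic}.

\section*{Acknowledgements}
The statements proved in \S\ref{s-main}, the zero object argument, and the idea
of exploiting $(A+B)\tn(I\times I)$ and the map $t$ are due to Houston
\cite{Houston}, who credits Cockett with simplifying his first proof. The
vertical edges of (\ref{e-square}) occur there as factors of the two idempotents,
and the left inverse that our square yields is, necessarily, his inverse of $c$.
What we contribute is the shorter path: reading $t$ as the comparison map of a
single functor, and replacing the remaining calculations by one square and
duality. Passage to the opposite category already appears, for symmetric
categories with duals, in Sch\"appi's note \cite{Schappi}. Lack
\cite[\S2]{Lack} uses a similar device, factoring a known isomorphism through
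$c$, to show that any natural isomorphism $A+B\cong A\times B$ forces $c$ to be
invertible.

\end{document}
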